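\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{clas}[theo]{Classes of groups}
\newtheorem{over}[theo]{Overview of the argument}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{rema}[theo]{Remark}
\newtheorem{cons}[theo]{Construction}
\newtheorem{prob}[theo]{Problem}
\newcommand{\Kor}{\operatorname{Kor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\mathfrak{w}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
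\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cl}[1]{\text{\normalfont\scshape #1}}
\let\setminus\smallsetminus

\title{The Common Kernel of the Ordinary Representations\\
of a Connected Group: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  Let $\Kor(G)$ be the set of elements of a topological group $G$ that act
  trivially in every continuous representation of finite degree. We give short
  proofs of Stroppel's results on $\Kor(G)$ for almost connected Lie groups,
  connected pro-Lie groups and connected locally compact groups. A single
  construction supplies all the groups that have to be realized. The bound on
  the dimension in the locally compact case follows because $\Kor(G)$ lies in a
  separable subgroup. This also bounds the weight, as Stroppel asked. A short
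  supplement shows that the kernels of connected locally compact groups are
  exactly the locally compact abelian groups with a finitely generated dense
  subgroup.
\end{abstract}

\section{The theorem we prove and the shortcuts we take}

A topological group may contain elements that no representation by matrices can
detect. These elements form a closed normal subgroup, and Stroppel~\cite{St}
investigated which groups arise in this way. His answers for connected and almost
connected groups are collected in~\ref{main}. We prove all of them, using only
the classical facts listed in Section~\ref{sec:appendix} and elementary Lie
theory. No result of~\cite{St} is assumed.

\begin{nota}
  Groups are Hausdorff, and homomorphisms are continuous unless they are called
  abstract. An \emph{ordinary representation} of $G$ is a homomorphism
  $G\to\GL_n\CC$, and $\Kor(G)$ is the intersection of the kernels of all of
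  these. We write $G_0$ for the identity component, $G'$ for the commutator
  subgroup, and $\wt(G)$ for the weight (the least cardinality of a basis of the
  topology). The circle group is~$\TT$, and $A^*$ is the Pontryagin dual of~$A$.
  A group is \emph{monothetic} if it has a dense cyclic subgroup. For a compact
  abelian group $A$ the dimension of $\ZZ^f\times A\times\RR^e$ is
  $e+\operatorname{rank}A^*$.
\end{nota}

\begin{clas}
  A group $G$ is \emph{pro-Lie} if it is complete and each identity neighborhood
  contains a closed normal subgroup $N$ such that $G/N$ is a Lie group. These
  are the projective limits of Lie groups, see~\cite[3.39]{HM}; they form a
  class closed under cartesian products. As in~\cite{St}, the symbols
  $\cl{ConnLie}$, $\cl{ConnLCG}$ and $\cl{ConnProLie}$ stand for the connected
  Lie, locally compact and pro-Lie groups, $\cl{almConnLie}$ for the Lie groups
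  with finitely many components, and $\cl{CgAL}$ for the compactly generated
  abelian Lie groups. For a class $\mathcal G$ we let $\Kor(\mathcal G)$ consist
  of the groups isomorphic to $\Kor(G)$ for some $G\in\mathcal G$.
\end{clas}

\begin{theo}[Stroppel {\cite[1.5, 3.4, 4.5, 4.8, 6.3, 7.15]{St}}]\label{main}\quad
  \begin{enumerate}
  \item\label{mCenter} For $G\in\cl{ConnProLie}$ the subgroup $\Kor(G)$ is
    central.
  \item\label{mLie} $\Kor(\cl{ConnLie})=\Kor(\cl{almConnLie})=\cl{CgAL}$.
  \item\label{mReal} Every cartesian product of compact abelian groups and
    members of $\cl{CgAL}$ belongs to $\Kor(\cl{ConnProLie})$; in particular,
    every connected abelian pro-Lie group does. Every locally compact abelian
    group with a finitely generated dense subgroup belongs to
    $\Kor(\cl{ConnLCG})$.
  \item\label{mLC} For $G\in\cl{ConnLCG}$ we have
    $\Kor(G)\cong\ZZ^f\times A\times\RR^e$, where $e,f$ are nonnegative integers
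    and $A$ is a compact abelian group such that $A_0$ is monothetic. The
    dimension of $\Kor(G)$ is at most~$\cont$.
  \end{enumerate}
\end{theo}

\begin{over}
  Assertion~\ref{mCenter} is checked in the Lie quotients, see~\ref{center}, so
  no theory of pro-Lie algebras is needed.

  All existence statements in~\ref{mLie} and~\ref{mReal} are cases of one
  construction, see~\ref{realize}. It replaces the Heisenberg groups, the
  separate examples for $\ZZ$, $\ZZ/d\ZZ$, $\TT$ and~$\RR$, and the structure
  theorem for free compact abelian groups used in~\cite{St}.

  The main saving concerns~\ref{mLC}. Let $K$ be a compact normal subgroup with
  Lie quotient, and let $C$ be its centralizer. The proof in~\cite{St} starts
  from $\Kor(G)\le\overline{G'}$. That group contains $K'$ and may be
  arbitrarily large, so the contribution of $K'$ has to be removed afterwards.
  The proof uses suitable sets, generating ranks, maximal compact subgroups and
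  the structure theory of compact groups, and it bounds the weight of
  $\Kor(G)_0$ only. We show directly that
  \[
    \Kor(G)\le\overline{C'}
  \]
  and observe that $\overline{C'}$ is separable, see~\ref{separable}. None of
  those tools is required, and we obtain $\wt(\Kor(G))\le\cont$. This answers
  \cite[Problem~9.1]{St}.

  The proof of~\ref{main} ends with Section~\ref{sec:LC}. In
  Section~\ref{sec:exact} we go on to determine $\Kor(\cl{ConnLCG})$.
\end{over}

\begin{rems}
  For connected Lie groups the kernel was studied by Goto~\cite{Go} and
  Hochschild~\cite{Ho}, and its centrality is classical.
  Construction~\ref{construction} is the version with many generators of
  Stroppel's example for compact monothetic groups~\cite[5.7]{St}. The
  decomposition $G=CK$ is due to Iwasawa~\cite[Thm.\,2]{Iw}; we include a proof.
  The centralizer $C$, and the idea of letting the commutator map factor through
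  a small quotient, both occur in~\cite[7.11, 7.14]{St}. The use of Schur's
  Lemma in~\ref{separable} is the standard argument for groups with cocompact
  center, cf.\ Grosser and Moskowitz~\cite{GM}.

  Shtern~\cite{Sh1} gives a description of $\Kor(G)$ for connected locally
  compact groups. In~\cite{Sh2} he uses the commutator subgroup of the
  centralizer of $K_0$ to study automatic continuity. We have consulted only the
  abstracts of these two papers, which state no bound on the size of $\Kor(G)$.
  The analogous kernel for unitary representations of finite degree is computed
  by Rothman and Strassberg~\cite{RS}.
\end{rems}

\section{Basic results}

\begin{lemm}\label{center}
  If $G$ is a connected pro-Lie group then $\Kor(G)$ is central.
\end{lemm}
\begin{proof}
  Let $x\in\Kor(G)$ and $g\in G$. If $G/N$ is a Lie group then its adjoint
  representation gives an ordinary representation of~$G$. Thus $\Ad(xN)$ is
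  trivial, and $xN$ is central in the connected group $G/N$. Hence the
  commutator $[x,g]$ lies in every such~$N$, and so $[x,g]=1$.
\end{proof}

This is \ref{main}\ref{mCenter}. The next two lemmas are well known.

\begin{lemm}\label{cpGen}
  Every closed central subgroup $Z$ of a connected Lie group $L$ is compactly
  generated.
\end{lemm}
\begin{proof}
  The covering $L/Z_0\to L/Z$ has kernel $Z/Z_0$. This kernel is therefore a
  quotient of $\pi_1(L/Z)$, and is finitely generated
  by~\ref{facts}\ref{fPi}. The connected Lie group $Z_0$ is generated by any
  compact identity neighborhood.
\end{proof}

Let $S\to\SL_2\RR$ be the universal covering, and let $D$ be its kernel. Then $D$
is discrete, central and infinite cyclic.

\begin{lemm}\label{SL2}
  Every ordinary representation $\rho$ of $S$ is trivial on~$D$.
\end{lemm}
\begin{proof}
  The differential of $\rho$ extends to a complex representation of
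  $\mathfrak{sl}_2\CC$, which integrates to the simply connected group
  $\SL_2\CC$. The composite $S\to\SL_2\RR\le\SL_2\CC\to\GL_n\CC$ has the same
  differential as~$\rho$ and thus equals~$\rho$.
\end{proof}

\section{Lie groups and pro-Lie groups: one construction}

\begin{cons}\label{construction}
  Let $A$ be an abelian topological group, let $I$ be a set, and let
  $\varphi\colon D^I\cong\ZZ^I\to A$ be a homomorphism with dense image. Here
  $D^I$ carries the product topology. The subgroup
  $\Gamma:=\{(z,\varphi(z)^{-1})\mid z\in D^I\}$ is closed and central in
  $S^I\times A$. We put
  \[
    G_\varphi:=(S^I\times A)/\Gamma
  \]
  and denote the quotient map by~$q$. The automorphism
  $(z,a)\mapsto(z,\varphi(z)a)$ of $D^I\times A$ carries $\Gamma$ onto
  $D^I\times\{1\}$. Hence $a\mapsto q(1,a)$ identifies $A$ with the closed
  subgroup $q(D^I\times A)$, and we have
  \[
    q(z,1)=\varphi(z)\quad\text{for }z\in D^I,\qquad
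    G_\varphi/A\cong(\SL_2\RR)^I .
  \]
\end{cons}

\begin{prop}\label{realize}
  The group $G:=G_\varphi$ is connected, and $\Kor(G)=A$. If $A$ is pro-Lie then
  so is~$G$. If $I$ is finite and $A$ is locally compact, or a Lie group, then
  so is~$G$.
\end{prop}
\begin{proof}
  The closure of the connected group $q(S^I\times\{1\})$ contains
  $\overline{\varphi(D^I)}=A$, so it is all of~$G$. Thus $G$ is connected. The
  coordinate projections of $(\SL_2\RR)^I$ show $\Kor(G)\le A$. Conversely, let
  $\rho$ be an ordinary representation of~$G$. By~\ref{SL2} the map
  $\rho\circ q$ is trivial on each factor of~$D^I$. These factors generate a
  dense subgroup of~$D^I$, so $\rho$ is trivial on $\varphi(D^I)$, and then
  on~$A$.

  If $I$ is finite then $\Gamma$ is discrete, and $G$ is locally isomorphic to
  $S^I\times A$. This gives the last assertion.

  Now let $A$ be pro-Lie. Since $A$ and $G/A$ are complete, so is $G$,
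  see~\ref{complete}. Any identity neighborhood of $G$ contains a subgroup
  $M:=q(S^{I\setminus F}\times N)$, where $F\subseteq I$ is finite and $A/N$ is
  a Lie group. As $A/N$ has no small subgroups, we may enlarge $F$ so that
  $\varphi(D^{I\setminus F})\le N$. The image of $\Gamma$ in the Lie group
  $S^F\times A/N$ is then the discrete central subgroup
  $\Gamma_F:=\{(z,\varphi(z)^{-1}N)\mid z\in D^F\}$. Thus $M$ is the kernel of
  an open homomorphism from $G$ onto the Lie group $(S^F\times A/N)/\Gamma_F$.
\end{proof}

\begin{lemm}\label{dense}
  For each compact abelian group $A$ there exist a set $I$ and a homomorphism
  $\varphi\colon\ZZ^I\to A$ with dense image.
\end{lemm}
\begin{proof}
  Both $\QQ$ and the Pr\"ufer groups embed abstractly in~$\TT$.
  By~\ref{facts}\ref{fDiv} there is thus an injective abstract homomorphism
  $\chi\mapsto(\chi_i)_{i\in I}$ from $A^*$ into a direct sum
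  $\bigoplus_{I}\TT$. For $z\in\ZZ^I$ define $\varphi(z)\in A=A^{**}$ by
  $\chi(\varphi(z))=\prod_i\chi_i^{z_i}$. Each $\chi\circ\varphi$ depends on
  finitely many coordinates only, so $\varphi$ is continuous. If
  $\chi\circ\varphi$ is trivial then all $\chi_i$ equal~$1$, whence $\chi=1$.
  So the image is dense.
\end{proof}

\begin{proof}[Proof of \ref{main}\ref{mLie} and \ref{main}\ref{mReal}]
  Let $G\in\cl{almConnLie}$. The regular representation of $G/G_0$ shows
  $\Kor(G)\le G_0$, and the adjoint representation shows that $\Kor(G)$
  centralizes~$G_0$. Now~\ref{cpGen} gives $\Kor(G)\in\cl{CgAL}$.

  A group $A$ with a finitely generated dense subgroup admits a map $\varphi$ as
  in~\ref{construction} with finite~$I$. So~\ref{realize} puts $A$ into
  $\Kor(\cl{ConnLCG})$ if $A$ is locally compact abelian, and into
  $\Kor(\cl{ConnLie})$ if $A$ is an abelian Lie group. This covers $\cl{CgAL}$,
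  whose members are finite products of cyclic groups and copies of $\RR$
  and~$\TT$, see~\ref{facts}\ref{fCg}.

  Finally, consider the abelian pro-Lie groups that admit a map $\varphi$ for
  some~$I$. By~\ref{realize} they belong to $\Kor(\cl{ConnProLie})$. They include
  the members of $\cl{CgAL}$ and, by~\ref{dense}, the compact abelian groups.
  They form a class closed under cartesian products, because a product of maps
  with dense image has dense image. By~\ref{facts}\ref{fPro} this class contains
  every connected abelian pro-Lie group.
\end{proof}

\section{Connected locally compact groups}\label{sec:LC}

In this section and the next, $G$ is a connected locally compact group. We fix a
compact normal subgroup $K$ such that $G/K$ is a Lie group,
see~\ref{facts}\ref{fGY}. Its centralizer $C$ and the group $H:=\overline{C'}$
are closed normal subgroups of~$G$.

\begin{lemm}[Iwasawa]\label{CK}
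  We have $G=CK$.
\end{lemm}
\begin{proof}
  Assume first that $G$ is a Lie group. Since $K$ is compact, the Lie algebra
  splits as $\mathfrak g=\mathfrak m\oplus\mathfrak k$, where $\mathfrak k$ is
  the Lie algebra of $K$ and $\mathfrak m$ is $\Ad(K)$-invariant. Conjugation by
  $x\in K$ is trivial on $G/K$, so
  $\Ad(x)X-X\in\mathfrak m\cap\mathfrak k=\{0\}$ for $X\in\mathfrak m$. Thus
  $\exp\mathfrak m\subseteq C$. The subgroup $CK$ is therefore open, and
  equals~$G$.

  In general, fix $g\in G$. For each closed identity neighborhood $U$ the set
  \[
    K_U:=\{k\in K\mid [gk^{-1},x]\in U\text{ for all }x\in K\}
  \]
  is closed. It is not empty: choose a compact normal subgroup $N\subseteq U$
  with Lie quotient, and apply the first case to $KN/N\le G/N$. As
  $K_U\cap K_V=K_{U\cap V}$, compactness yields an element $k$ common to
  all~$K_U$. Then $gk^{-1}\in C$.
\end{proof}

\begin{theo}\label{separable}
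  The group $H$ is separable and contains $\Kor(G)$. Consequently
  $\wt(\Kor(G))\le\wt(H)\le\cont$.
\end{theo}
\begin{proof}
  The map $G\to G/K$ is closed because $K$ is compact. By~\ref{CK} it induces an
  isomorphism of topological groups $C/(C\cap K)\cong G/K$. Since $C\cap K$ is
  central in~$C$, the commutator map of $C$ factors through a continuous map
  \[
    \gamma\colon G/K\times G/K\to C .
  \]
  The domain is a connected Lie group, so it has a countable dense subset. The
  image of that subset generates a countable dense subgroup of~$H$.

  Let $\pi$ be an irreducible unitary representation of $G$ that is trivial
  on~$H$. Then $\pi(C)$ commutes with $\pi(C)\pi(K)=\pi(G)$, and consists of
  scalars by Schur's Lemma. So $\pi$ remains irreducible on the compact
  group~$K$, and has finite degree. By the Gelfand--Raikov Theorem these
  representations separate the points of $G/H$, see~\ref{facts}\ref{fGR}. Hence
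  $\Kor(G)\le H$.

  In a regular space with a countable dense subset~$X$, the interiors of the
  closures of subsets of $X$ form a basis. This gives $\wt(H)\le\cont$.
\end{proof}

\begin{coro}\label{monothetic}
  Every compact abelian subgroup $A$ of $H$ satisfies $|A^*|\le\cont$, and $A_0$
  is monothetic.
\end{coro}
\begin{proof}
  We have $|A^*|=\wt(A)\le\cont$ by~\ref{facts}\ref{fDual}. The rest is the
  argument of Halmos and Samelson~\cite{HS}. The group $(A_0)^*$ is torsion-free
  of cardinality at most~$\cont$. It therefore embeds abstractly in
  $\QQ^{(\cont)}$, and thus in~$\TT$. Such an embedding is the evaluation at some
  $a\in A_0$. No nontrivial character of $A_0$ annihilates~$a$, so $a$ generates
  a dense subgroup.
\end{proof}

\begin{proof}[Proof of \ref{main}\ref{mLC}]
  By~\ref{center} the group $\Kor(G)$ is central. Its image in $G/K$ is closed
  and central, and thus compactly generated by~\ref{cpGen}. As $K$ is compact,
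  $\Kor(G)$ is compactly generated, too. So
  $\Kor(G)\cong\ZZ^f\times A\times\RR^e$ with a compact group~$A$,
  see~\ref{facts}\ref{fCg}. We have $A\le H$ by~\ref{separable},
  and~\ref{monothetic} gives the remaining assertions.
\end{proof}

This completes the proof of~\ref{main}.

\section{A supplement: the class $\Kor(\cl{ConnLCG})$}\label{sec:exact}

In~\cite[1.5]{St} this class is enclosed between a lower and an upper bound. We
show that the lower bound is the correct one. The estimate for the weight does
not suffice for this purpose: the compact group $(\ZZ/2\ZZ)^{\aleph_0}$ has
countable weight but no finitely generated dense subgroup.

\begin{theo}\label{exact}
  The members of\/ $\Kor(\cl{ConnLCG})$ are precisely the locally compact abelian
  groups with a finitely generated dense subgroup.
\end{theo}
\begin{proof}
  In view of~\ref{main} it remains to find a finitely generated dense subgroup
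  of $\Kor(G)$. Put $E:=\Kor(G)\cap K$ and $B:=H\cap K$, so that $E\le B$. The
  quotient $\Kor(G)/E$ is a closed central subgroup of $G/K$. It lies in
  $\cl{CgAL}$ by~\ref{cpGen} and has a finitely generated dense subgroup. It is
  therefore enough to find such a subgroup in~$E$.

  We claim $B_0\le E$. The compact group $B\le C\cap K$ is central in $G=CK$.
  Every ordinary representation of $G$ thus splits into $G$-invariant weight
  spaces $V_\chi$ with $\chi\in B^*$. The determinant on $V_\chi$ is trivial on
  $\overline{G'}\ge B$, so $\chi^{\dim V_\chi}=1$. Each $\chi$ that occurs
  therefore has finite image and is trivial on~$B_0$. This proves the claim.

  The group $H$ is connected, because the image of $\gamma$ is connected,
  contains~$1$, and generates a dense subgroup. So $H/B\cong HK/K$ is a
  connected Lie group, and $\pi_1(H/B)$ is generated by a finite number $n$ of
  elements. For each open subgroup $U$ of $B$ the covering $H/U\to H/B$ exhibits
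  $B/U$ as a quotient of $\pi_1(H/B)$. Hence the finite abelian group $B/U$ is
  generated by $n$ elements, and so is its subgroup $EU/U$.

  The tuples in $E^n$ whose entries generate $EU/U$ thus form a nonempty closed
  set, which decreases with~$U$. By compactness some tuple $(x_1,\dots,x_n)$
  works for all~$U$. Since $B/B_0$ is profinite, the $x_j$ generate a dense
  subgroup of $E/B_0$. Finally $B_0$ is monothetic by~\ref{monothetic}, so one
  further element gives a dense subgroup of~$E$.
\end{proof}

\section{An open question}

\begin{prob}
  Is every member of $\Kor(\cl{ConnProLie})$ the closure of a homomorphic image
  of some power~$\ZZ^I$?

  \medskip\noindent\emph{Comments.}
  For abelian pro-Lie groups this condition is sufficient by~\ref{realize}. An
  affirmative answer would therefore settle \cite[Problem~9.2]{St}, which asks
  for a description of the class.
\end{prob}

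\section{Appendix: classical facts}\label{sec:appendix}

\begin{theo}\label{facts}\quad
  \begin{enumerate}
  \item\label{fGY} {\upshape(Gleason--Yamabe, \cite[4.6]{MZ})} Each identity
    neighborhood of a connected locally compact group contains a compact normal
    subgroup with Lie quotient. In particular, such a group is pro-Lie.
  \item\label{fGR} {\upshape(\cite[3.5, 3.34, 5.2]{Fo})} A bounded operator
    commuting with an irreducible unitary representation is scalar. The
    irreducible unitary representations of a locally compact group separate its
    points. Those of a compact group have finite degree.
  \item\label{fPi} {\upshape(cf.\ \cite[14.3.11]{HN})} The fundamental group of
    a connected Lie group is finitely generated.
  \item\label{fCg} {\upshape(\cite[9.8]{HR})} A compactly generated locally
    compact abelian group is isomorphic to $\ZZ^f\times A\times\RR^e$ with $A$
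    compact. If it is a Lie group then $A$ is the product of a torus and a
    finite group.
  \item\label{fDual} {\upshape(\cite[\S\,24]{HR})} A compact abelian group $A$
    is canonically isomorphic to $A^{**}$, and $\wt(A)=|A^*|$. A subgroup is
    dense if no nontrivial character annihilates it. If $A$ is connected then
    $A^*$ is torsion-free.
  \item\label{fDiv} {\upshape(\cite[Appendix~A]{HR})} Every abstract abelian
    group embeds in a divisible one, that is, in a direct sum of copies of\/
    $\QQ$ and of Pr\"ufer groups.
  \item\label{fPro} {\upshape(\cite[Ch.\,5]{HM})} A connected abelian pro-Lie
    group is the product of a power of\/ $\RR$ and a compact group.
  \end{enumerate}
\end{theo}

As in~\cite{St}, the last item serves only to recognize the connected abelian
pro-Lie groups among the products in~\ref{main}\ref{mReal}. We have also used the
following standard property of complete groups.

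\begin{lemm}\label{complete}
  Let $A$ be a closed normal subgroup of a topological group~$G$. If $A$ and
  $G/A$ are complete then $G$ is complete.
\end{lemm}
\begin{proof}
  Let $(g_i)$ be a left Cauchy net. After a left translation its image in $G/A$
  converges to the identity. The quotient map is open, so along a subnet we may
  write $g_i=a_iu_i$ with $a_i\in A$ and $u_i\to1$. Then
  $a_i^{-1}a_j=u_i(g_i^{-1}g_j)u_j^{-1}\to1$, and $(a_i)$ converges. Thus the
  Cauchy net has a convergent subnet, and converges.
\end{proof}

\end{document}
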